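\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.02in,top=1.0in,right=1.02in,bottom=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sV}{\mathcal V}

\begin{document}
\title[Characterization of abelian varieties]{A short proof of the
characterization of abelian varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of maximal Albanese dimension in
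characteristic $p>0$ whose plurigenera are all at most one. We give a short proof
that its Albanese morphism is birational. The proof counts dimensions of top
cohomology groups, and needs no generic vanishing, derived categories or
foliations.
\end{abstract}
\maketitle

A smooth complex projective variety of Kodaira dimension zero whose Albanese
morphism $a:X\to A$ is generically finite is birational to $A$
\cite{KV80,Kaw81}. In characteristic $p>0$, Hacon and Patakfalvi
\cite[Theorem 0.1]{HP16} proved this for normal projective $X$ with
$\kappa(K_X)=0$ in three cases: when $p\nmid\deg a$; when $a$ is separable and
$A$ is ordinary or supersingular; and when $X$ is smooth and $a$ is finite and
inseparable of height one. Hacon, Patakfalvi and Zhang \cite[Theorem 0.2]{HPZ19}
then treated all smooth $X$, and Baudin has obtained extensions and effective
versions for normal varieties \cite{Bau24,Bau25b}. All of these papers rely on the
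generic vanishing theory for Cartier modules of \cite{HP13} (see \cite{Bau25a} for
a streamlined account). Here we show that textbook facts on cohomology and abelian
varieties suffice.

\begin{theorem}\label{t1}
Let $X$ be a normal projective variety over an algebraically closed field $k$ of
characteristic $p>0$, whose Albanese morphism $a:X\to A$ is generically finite
onto its image. If $h^0(mK_X)\le 1$ for all $m>0$, then $a$ is birational.
\end{theorem}

The condition $\kappa(K_X)=0$ of \cite{HP16} means that $h^0(mK_X)=1$ for all
sufficiently divisible $m$. It implies our hypothesis, because
$h^0(mK_X)\le h^0(lmK_X)$ for $l>0$. So Theorem \ref{t1} contains all three cases
of \cite[Theorem 0.1]{HP16}, as well as the smooth case settled in \cite{HPZ19}.
Our contribution is the proof rather than the statement. Its first half
establishes the following.

\begin{theorem}\label{t2}
Under the assumptions of Theorem \ref{t1}, $a$ is surjective and separable.
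\end{theorem}

\noindent{\bf Outline of the proof.}
Let $n=\dim X$ and $g=\dim A$, and let $\Lambda$ be the sheaf on $\hat A$ with
fibers $H^n(X,P)$. Since $p$-th powers multiply pole orders by $p$, a section of
$K_X-P$ with $P$ torsion cannot deform with $P$, even to first order. Hence
$\Lambda$ has total length at most one at the torsion points.

The rest comes from one inequality, Lemma \ref{l-count}: the pushforward of the
structure sheaf under an isogeny is filtered by torsion line bundles, and $H^n$
ignores sheaves of smaller dimension. We use it three times. For the $q$-power
Frobenius of $A$ it gives $q^g\le q^n/\deg_{\rm insep}a$, which is Theorem
\ref{t2}. Next it gives $\Supp\Lambda\subseteq p\Supp\Lambda$, which forces this
support to consist of torsion points. Finally, applied to a vector bundle built
from a polarization, it gives $\deg a\le1$.

The simplest earlier proof that we know is that of \cite{HPZ19}. It obtains
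separability from the canonical bundle formula for foliations and the theorem of
Igusa and Serre on $1$-forms. For surjectivity and the degree, it uses generic
vanishing and Fourier--Mukai inversion for $\varprojlim F^e_*a_*\omega_X$ to produce
a homogeneous bundle, which is then trivialized by an isogeny. The two short
Lemmas \ref{l-poles} and \ref{l-count} allow us to do without all of these tools.

Several ideas are borrowed. The arguments with sums of divisors, which open the
proof of Proposition \ref{p-torsion} and close that of Proposition
\ref{p-length}, are adapted from \cite[Lemma 1.3]{HP16} and
\cite[Lemmas 1.1 and 2.2]{HPZ19}. First order deformations of twisted canonical
sections go back to \cite{GL87,EL97}. Lemma \ref{l-poles} is a variant of the
Frobenius argument of Mumford and Totaro for moving divisors (cf.\ \cite{Tot09}).
The filtration in Lemma \ref{l-count} is classical (cf.\ \cite{Oda71}), and
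Frobenius pushforwards were used to characterize ordinary abelian varieties in
\cite{ST16}. The bundle in the last step is Mukai's
\cite[Proposition 3.11]{Muk81}, and combining it with Serre vanishing is Hacon's
idea \cite{Hac04}. No result of these papers is assumed below.

\section{Proof of the main result}

Throughout, $a:X\to A$ is as in Theorem \ref{t1}, $n=\dim X$ and $g=\dim A\ge n$.
We may assume that $n>0$. We write $F$ for the absolute Frobenius, and $q=p^e$
with $e>0$. Besides base change and Serre vanishing, we use the following
standard facts.

\begin{enumerate}
\item[(a)] Pullback by $a$ identifies $\hat A$ with the closed subscheme
$(\Pic^0_X)_{\rm red}$ of $\Pic_X$, and the tangent spaces of $\Pic_X$ are
$H^1(X,\sO_X)$ \cite[\S9.5]{Kle05}. Accordingly, we view closed points
$P\in\hat A$ as line bundles on $X$.
\item[(b)] A projective scheme $Y$ of pure dimension $n$ has a dualizing sheaf
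$\omega_Y$, with $h^n(\sV)=h^0(\sV^\vee\otimes\omega_Y)$ for every vector bundle
$\sV$. It is $\Omega^n_Y$ on the smooth locus, and it is $\sO_Y(K_Y)$ if $Y$ is
normal \cite[III.7]{Har77}, \cite[\S5.5]{KM98}. No Cohen--Macaulay assumption is
needed in this degree.
\item[(c)] An isogeny and its dual have the same degree. An ample line bundle $H$
on $\hat A$ has no higher cohomology, and $h^0(H)=(H^g)/g!$. It defines an isogeny
$\phi_H:\hat A\to A$ of degree $h^0(H)^2$ with
\[
(\phi_H\times{\rm id})^*\sP_A\cong
\mu^*H\otimes\pr_1^*H^{-1}\otimes\pr_2^*H^{-1},
\]
where $\sP_A$ is the normalized Poincar\'e bundle on $A\times\hat A$ and $\mu$ is
the addition of $\hat A$ \cite[\S\S13, 15, 16]{Mum70}.
\end{enumerate}

\begin{notation}
Let $\sP$ be the pullback of $\sP_A$ to $X\times\hat A$. If $t_P$ is the
translation by $P\in\hat A$, then
$({\rm id}\times t_P)^*\sP\cong\sP\otimes\pr_1^*P$. Set
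\[
\Lambda:=R^n\pr_{2*}\sP,\qquad Z:=\Supp\Lambda .
\]
For a finite subscheme $T\subset\hat A$, let $\sV_T:=\pr_{1*}(\sP|_{X\times T})$.
This is a vector bundle on $X$ whose rank is the length of $T$. The top direct
image commutes with every base change, so
\begin{equation}\label{e-bc}
H^n(X,\sV_T)\cong H^0(T,\Lambda|_T).
\end{equation}
In particular, by (b), the fiber of $\Lambda$ at $P$ has dimension $h^0(K_X-P)$.
\end{notation}

\begin{lemma}\label{l-poles}
Let $D$ be an effective Weil divisor on $X$ with $h^0(mD)=1$ for all $m>0$. Then
$H^1(X,\sO_X)\to H^1(X,\sO_X(D))$ is injective.
\end{lemma}

\begin{proof}
Let $\sR:=\bigcup_m\sO_X(mD)$ and $M:=H^0(\sR/\sO_X)$. Since $H^0(\sR)=k$, the
space $M$ embeds in $H^1(\sO_X)$. So it is finite dimensional, and the pole orders
of its elements along the components of $D$ are bounded. An element of $M$ is
given by local sections $f_i$ of $\sR$ with regular differences. The $f_i^p$ then
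give another element of $M$, with $p$ times the pole orders. Hence no element of
$M$ has a pole, and $M=0$ by normality. Thus $H^0(\sO_X(D)/\sO_X)=0$, and the lemma
follows.
\end{proof}

\begin{proposition}\label{p-torsion}
The set $Z$ contains at most one torsion point, and the stalk of $\Lambda$ at such
a point has length one.
\end{proposition}

\begin{proof}
Let $P,P'\in Z$ be killed by $m>0$, and take any $D\in|K_X-P|$ and
$D'\in|K_X-P'|$. Both $mD$ and $mD'$ lie in $|mK_X|$, so $D=D'$ and $P=P'$. Also
$h^0(lD)\le h^0(lmK_X)\le 1$ for all $l>0$. In particular $h^0(D)=1$, so the stalk
$\Lambda_P$ is a cyclic module.

Suppose that its length is not one. Then there is a subscheme
$T\cong\Spec k[\epsilon]/(\epsilon^2)$ of $\hat A$, supported at $P$, with
$\Lambda|_T\cong\sO_T$. Put $N:=\sV_T^\vee\otimes P$. By \eqref{e-bc} and (b),
\[
h^0(N\otimes\sO_X(D))=h^0(\sV_T^\vee\otimes\omega_X)=2 .
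\]
The bundle $N$ is an extension of $\sO_X$ by $\sO_X$. Its class $v\in H^1(\sO_X)$
is, up to sign, the tangent vector to $\Pic_X$ defined by $T$, so $v\neq0$ by (a).
The coboundary map of
\[
0\to\sO_X(D)\to N\otimes\sO_X(D)\to\sO_X(D)\to0
\]
sends the section $1$ to the image of $v$ in $H^1(\sO_X(D))$, which is nonzero by
Lemma \ref{l-poles}. Hence $h^0(N\otimes\sO_X(D))=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l-count}
Let $\phi:A'\to A$ be an isogeny, and let $\sM$ be a coherent sheaf of rank $r$ on
$X$ with a generically surjective map $a^*\phi_*\sO_{A'}\to\sM$. Then there are
points $P_1,\dots,P_r\in\ker\hat\phi$ such that, for every vector bundle $\sV$ on
$X$,
\[
h^n(\sV\otimes\sM)\le\sum_{i=1}^r h^n(\sV\otimes P_i).
\]
\end{lemma}

\begin{proof}
The map $\phi$ is a torsor under $G:=\ker\phi$, and $\phi_*\sO_{A'}$ is the bundle
associated to the regular representation of $G$. Representations of $G$ are
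modules over the finite dimensional commutative algebra $\sO(G)^\vee$, so the
simple ones are characters. The line bundles associated to characters are the
points of $\ker\hat\phi$ \cite[\S15]{Mum70}. Hence $a^*\phi_*\sO_{A'}$ has a
filtration whose graded pieces are such line bundles.

Torsion sheaves on $X$ have no $H^n$, so we may replace $\sM$ by the image of
$a^*\phi_*\sO_{A'}$. Then $\sM$ inherits a filtration whose graded pieces are
quotients of these line bundles. As $X$ is integral, each piece is either the
whole line bundle or a torsion sheaf, and exactly $r$ pieces are of the first
kind. Now tensor with $\sV$ and use the subadditivity of $h^n$ in short exact
sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $K_0\subseteq K$ be the function fields of $a(X)$ and $X$, and let $K_s$ be the
separable closure of $K_0$ in $K$. Choose $q$ with $K^q\subseteq K_s$, and let
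$\pi:Y\to X$ be the normalization of $X$ in $L:=K_s^{1/q}$. Since
$[K^{1/q}:K]=q^n$, we have $[L:K]=q^n/[K:K_s]$.

Let $\phi:A'\to A$ be the Frobenius isogeny of degree $q^g$, given by
$\sO_{A'}=\sO_A^{1/q}$. The pullback to $Y$ of any local function on $A$ has a
$q$-th root in $\sO_Y$. So $a\circ\pi=\phi\circ b$ for a morphism $b:Y\to A'$, whose
image has function field $K_0^{1/q}$. The extension $L/K_0^{1/q}$ is finite and
separable, which has two consequences.
\begin{enumerate}
\item[(i)] The map $b^*\Omega^n_{A'}\to\Omega^n_Y$ is generically surjective. As
$\Omega^n_{A'}$ is a trivial bundle, $h^n(\sO_Y)=h^0(\omega_Y)\ge1$.
\item[(ii)] The field $L$ is both separable and purely inseparable over
$K\cdot K_0^{1/q}$, hence equal to it. That is, $a^*\phi_*\sO_{A'}\to\pi_*\sO_Y$ is
generically surjective.
\end{enumerate}

Let $T:=\ker\hat\phi$, a subgroup scheme of $\hat A$ of length $q^g$. By the
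definition of $\hat\phi$, the pullback of $\sP_A$ to $A'\times T$ is trivial. So
$\pi^*\sV_T$ is trivial of rank $q^g$. On the other hand, for every point $P\in T$
we have $\sV_T\otimes P\cong\sV_{T+P}=\sV_T$, and $h^n(\sV_T)\le1$ by \eqref{e-bc}
and Proposition \ref{p-torsion}. Using (i), and then (ii) with Lemma
\ref{l-count}, we get
\[
q^g\le h^n(Y,\pi^*\sV_T)=h^n(X,\sV_T\otimes\pi_*\sO_Y)\le[L:K]=\frac{q^n}{[K:K_s]} .
\]
As $g\ge n$, it follows that $g=n$ and $K=K_s$.
\end{proof}

Now that $K=K_s$, every $q$ is allowed in the above construction, and
$\pi_*\sO_Y=F^e_*\sO_X$. So by (ii) and Lemma \ref{l-count} there are points
$P_i\in\hat A$ with $qP_i=0$ such that
\begin{equation}\label{e-frob}
h^n(F^{e*}\sV)=h^n(\sV\otimes F^e_*\sO_X)\le\sum_{i=1}^{q^n}h^n(\sV\otimes P_i)
\end{equation}
for every vector bundle $\sV$ on $X$. (Since $k$ is perfect, Frobenius twists do
not change dimensions.)

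\begin{proposition}\label{p-length}
The sheaf $\Lambda$ has length at most one.
\end{proposition}

\begin{proof}
By Proposition \ref{p-torsion}, it is enough to show that all points of $Z$ are
torsion. Let $P\in Z$ and write $P=pQ$, so that $P\cong F^*Q$. By \eqref{e-frob}
with $e=1$ and $\sV=Q$, some $Q+P_i$ lies in $Z$. As $p(Q+P_i)=P$, this shows that
$Z\subseteq pZ$. Multiplication by $p$ is finite, so each irreducible component of
$Z$ of maximal dimension is the image of such a component. There are finitely many
of them, so \emph{multiplication by $p$ permutes these components}.

Let $W$ be one of them, choose $s>0$ with $p^sW=W$, and fix $w\in W$. The $m$-fold
sums of $W-w$ form an increasing sequence of irreducible closed sets, so for
$m\gg0$ they equal a fixed set $B$. For $x\in B$ we have $x+B\subseteq B$, and
hence $x+B=B$ by dimension. So $B$ is a subgroup, and it contains
$(p^s-1)w\in W-w$. Take $m>g$ large and divisible by $p^s-1$. Then the sum map
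$W^m\to\hat A$ has image $mw+B=B$. Its fiber $\Sigma$ over $0$ is therefore
nonempty, and $\dim\Sigma\ge m\dim W-g$.

For $(Q_1,\dots,Q_m)\in\Sigma$, choose $D_i\in|K_X-Q_i|$. Then $\sum D_i$ is the
unique member of $|mK_X|$. This leaves finitely many possibilities for the $D_i$,
and $D_i$ determines $Q_i$. So $\Sigma$ is finite and $\dim W=0$. Thus $Z$ is a
finite set permuted by multiplication by $p$, and its points are torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{t2}, $g=n$ and it remains to show that $\deg a=1$. Put
$\sG^j:=R^j\pr_{2*}\sP$. Choose an ample line bundle $H$ on $\hat A$ such that
\[
H^i(\hat A,t_P^*\sG^j\otimes H)=0\qquad
\text{for all $i>0$, all $j$ and all $P\in\hat A$.}
\]
This is possible by relative Serre vanishing and base change, since the translates
of $\sG^j$ form the flat family $\mu^*\sG^j$. Let $d:=h^0(H)$ and
\[
E:=\pr_{1*}(\sP\otimes\pr_2^*H).
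\]
By (c), $E$ is a vector bundle of rank $d$ on $X$, and the corresponding higher
direct images vanish. We compute $H^n$ of $\sP\otimes\pr_1^*P\otimes\pr_2^*H$ by
means of each of the two projections. With Proposition \ref{p-length}, this gives
\[
h^n(X,E\otimes P)=h^0(\hat A,t_P^*\Lambda\otimes H)\le1
\qquad\text{for all }P\in\hat A.
\]
Every $P\in\hat A$ is of the form $qQ\cong F^{e*}Q$. So \eqref{e-frob}, applied to
$E\otimes Q$, yields $h^n(F^{e*}E\otimes P)\le q^n$ for all $P$.

Let $X':=X\times_A\hat A$ be the base change by $\phi_H$, with projections
$\rho:X'\to X$ and $c:X'\to\hat A$. The sheaf
$\rho_*\sO_{X'}=a^*\phi_{H*}\sO_{\hat A}$ has rank $d^2$, so Lemma \ref{l-count}
gives
\begin{equation}\label{e-upper}
h^n(X',\rho^*F^{e*}E)=h^n(X,F^{e*}E\otimes\rho_*\sO_{X'})\le d^2q^n .
\end{equation}

We now compute the left hand side. By (c), the pullback of $\sP\otimes\pr_2^*H$ to
$X'\times\hat A$ is $\sigma^*\pr_2^*H\otimes\pr_1^*c^*H^{-1}$, where $\sigma$ is the
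automorphism $(x,y)\mapsto(x,c(x)+y)$ over $X'$. Hence, by flat base change,
\[
\rho^*E\cong(c^*H^{-1})^{\oplus d}
\qquad\text{and so}\qquad
\rho^*F^{e*}E\cong(c^*H^{-q})^{\oplus d}.
\]
By Theorem \ref{t2}, $c$ is finite and \'etale of degree $\deg a$ over a dense open
subset of $\hat A$. So $c_*\omega_{X'}$ has rank $\deg a$. By (b) and asymptotic
Riemann--Roch, with $(H^n)/n!=d$,
\[
h^n(X',\rho^*F^{e*}E)=d\cdot h^0(\hat A,c_*\omega_{X'}\otimes H^{q})
=(\deg a)\,d^2q^n+O(q^{n-1}).
\]
Comparing with \eqref{e-upper} as $e\to\infty$, we obtain $\deg a=1$.
\end{proof}

\end{document}
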